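\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{enumerate}
\usepackage[ruled]{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\PSPACE}{{\sf PSPACE}}
\newcommand{\Ocomp}{\mathcal{O}}
\newcommand{\algmain}{\textnormal{\sffamily AbsorbSat}}
\DeclareMathOperator{\ar}{ar}
\DeclareMathOperator{\cost}{cost}

\title{Context unification in PSPACE with one compression rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A context equation is an equation between terms whose unknowns stand for terms
and for terms with one hole. Je\.z proved that the satisfiability of such
equations is in \PSPACE. His algorithm interleaves three compression rules, each
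with its own procedure for preparing the equation. We give a short proof that
uses one rule: choose a letter of arity at most one and merge its occurrences
into their fathers. An averaging argument over the choice of the letter keeps the
equation small. For an equation of size $n$ over a signature of maximal arity $k$
we obtain nondeterministic space $\Ocomp(nk\log(nk))$, where the original bound
was $\Ocomp(n^2k^2)$. The only result used without proof is Savitch's theorem.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Context unification}
A context is a term with exactly one hole, and it acts on terms by having the
hole filled. A context equation is built from letters of a finite signature,
variables ranging over terms, and unary variables ranging over contexts.
\emph{Context unification} asks whether some values of the variables make the two
sides equal. For example, $X(c)=Y(d)$ is solved by $X=f(\Omega,d)$ and
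$Y=f(c,\Omega)$, where $\Omega$ marks the hole.

The problem goes back to Comon~\cite{Comon} and Schmidt-Schau\ss~\cite{SS94}.
It contains the satisfiability of word equations, which is
decidable~\cite{Makanin} and in \PSPACE~\cite{Plandowski}, and it is a restriction
of second-order unification, which is undecidable~\cite{Goldfarb}. For a long time
only fragments were known to be decidable, among them quadratic
equations~\cite{Levy}, stratified equations~\cite{SS02} and equations with two
context variables~\cite{SSS02}.

Je\.z~\cite{Jez13} showed that the whole problem is in \PSPACE. Let $n$ be the
size of the equation, $k$ the maximal arity, and $N$ the size of a smallest
solution. His nondeterministic algorithm stores equations of size $\Ocomp(nk)$,
uses $\Ocomp(n^2k^2)$ bits, and accepts after $\Ocomp(\log N)$ phases, each of
which performs many compressions in parallel. We give a simpler proof of this
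theorem. Our algorithm stores equations of size $\Ocomp(nk)$, uses
$\Ocomp(nk\log(nk))$ bits, and accepts after $\Ocomp(\log N)$ phases, each
consisting of $nk$ compressions performed one after another.

\subsection{Recompression}
The proof in~\cite{Jez13} uses \emph{recompression}, which Je\.z had earlier
applied to word equations~\cite{Jez16}. One fixes a solution and repeatedly
replaces small pieces of it by single letters. Before each replacement the
variables give up (`pop') some letters, so that no piece straddles the boundary of
a variable; this is called \emph{uncrossing}. There are three kinds of pieces:
maximal chains $a^\ell$, pairs of distinct unary letters, and letters together
with constant children. Each kind is uncrossed in its own way. The pairs come from
a suitable partition of the alphabet, the chains are controlled by a bound on the
exponent of periodicity~\cite{SSS98}, and the size of the equation is followed
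through two rounds of all three rules. As far as we know, the later
presentations~\cite{Jez19,Jez20} also work with three rules.

\subsection{One rule instead of three}
Our only rule is the \emph{absorption} of a letter $a$ of arity at most one:
contract every edge whose lower end is labelled $a$. The label of the upper end is
ignored, so chains, pairs and leaves are treated together. In any tree at least
half of the nodes have arity at most one. On the other hand, absorbing $a$ adds
nodes to the equation only if $a$ stands directly below a context variable, and
there are few such places. Hence in a large equation the absorption of some letter
removes more nodes than it adds.

The rule has one apparent drawback. In~\cite{Jez13} a context variable creates new
term variables only when it is applied to a constant, and the bound on the number
of variables depends on this. Here it also creates them above a unary letter.
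Lemma~\ref{lem:variables} refines Je\.z's argument about `owned' variables so that
it covers this case.

The other ingredients are borrowed. Popping and ownership come from~\cite{Jez13},
and for a constant $a$ absorption is a form of the leaf compression used there.
On words, absorption is the recoding known as Lazard
elimination~\cite[Chapter~5]{Lothaire}. Describing a move by a substitution and a
homomorphism follows~\cite{Plandowski,DGH}. Making one compression at a time,
chosen to keep the equation short, appears in~\cite{DJP,Jez20}. Treating chain
lengths as unknowns of a linear system, solved bit by bit, is taken
from~\cite{Jez16}; it makes the exponent of periodicity unnecessary.

\subsection{Outline}
Section~\ref{sec:trees} defines absorption on trees, and Section~\ref{sec:cu}
defines the problem and normalises the input. Section~\ref{sec:noncrossing}
describes the steps available to the algorithm and the case in which absorption
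applies directly to an equation. Section~\ref{sec:uncrossing} reduces the general
case to that one. The algorithm and its analysis are in Section~\ref{sec:main}.

\section{Compression of trees}\label{sec:trees}
\subsection{Trees and patterns}
Fix $k\geq1$ and an alphabet $\Delta$ with countably infinitely many
\emph{letters} of each arity $0,\ldots,k$. A letter is \emph{light} if its arity
is $0$ (a \emph{constant}) or $1$. Trees are finite, rooted and ordered, and a node
labelled $f$ has $\ar(f)$ children. The subtrees at these children are the
\emph{arguments} of the node. Besides letters, a label may be the \emph{hole}
$\Omega$, of arity $0$, or a variable (see Section~\ref{sec:cu}). A tree without
variables is \emph{ground}.

A \emph{pattern} of arity $q$ is a tree $P$ with exactly $q$ holes, and
$P(t_1,\ldots,t_q)$ is the result of filling them from left to right. Patterns of
arity $0$ are \emph{terms} and patterns of arity $1$ are \emph{contexts}. For a
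context or unary symbol $s$ we abbreviate $s(t)$ to $st$.

For a tree, or a finite list of trees, $t$ we write $|t|$ for the number of
\emph{non-root} nodes, and $\#_a(t)$ for the number of non-root nodes labelled
$a$. The non-root nodes form a forest, and a forest has at least as many leaves as
nodes with two or more children. Therefore
\begin{equation}\label{eq:half}
\text{at least $|t|/2$ non-root nodes of $t$ have arity at most one.}
\end{equation}

\subsection{Absorption}
Let $a$ be a light letter and $t$ a tree in which no child of a variable is
labelled $a$. Cut every edge whose lower end is not labelled $a$, and call the
resulting components \emph{clusters}. Each hole and each variable is a cluster on
its own. We regard every other cluster as a ground pattern, with holes in place of
the subtrees cut off below it. Two properties are immediate, the second because
$\ar(a)\leq1$.
\begin{enumerate}[({A}1)]
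\item All nodes of a cluster below its top node are labelled $a$. The top node can
be labelled $a$ only if it is the root of $t$.
\item The holes of a cluster lie in pairwise different arguments of its top node.
In particular, a cluster has arity at most $k$.
\end{enumerate}

Fix an injective, arity-preserving map $P\mapsto[P]$ from the ground patterns of
arity at most $k$ to $\Delta$.

\begin{definition}
The tree $t/a$, obtained by \emph{absorbing} $a$, results from $t$ by replacing
each cluster $P$ of letters with one node labelled $[P]$.
\end{definition}

For instance, if $a$ is unary then
$f(aac,d)/a=[f(aa\Omega,\Omega)]\bigl([c],[d]\bigr)$. By (A1),
\begin{equation}\label{eq:drop}
|t/a|=|t|-\#_a(t).
\end{equation}

\section{Context unification}\label{sec:cu}
\subsection{Solutions}
A \emph{variable} is either a \emph{term variable} $x,y,\ldots$, of arity $0$, or a
\emph{context variable} $X,Y,\ldots$, of arity $1$. We use $Z$ for a variable of
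either kind. A \emph{system} $E$ is a finite list of equations between terms. We
treat it as the list of all their sides, and apply operations on trees to each
side.

A map $\varphi$ that sends every letter and variable to a pattern of the same
arity extends to all trees by $\varphi(\Omega)=\Omega$ and
$\varphi(g(t_1,\ldots,t_q))=\varphi(g)(\varphi(t_1),\ldots,\varphi(t_q))$. It is a
\emph{substitution} if it fixes all letters. It is a \emph{homomorphism} if it
fixes all variables and sends letters to ground patterns. For example, a
homomorphism that sends each $[P]$ to $P$ maps $t/a$ back to $t$.

\begin{definition}
A \emph{solution} of $E$ is a substitution $S$ with ground values such that
$S(u)=S(v)$ for each equation $u=v$ of $E$. It is \emph{non-empty} if
$S(X)\neq\Omega$ for each context variable $X$ of $E$.
\end{definition}

An instance of context unification is an equation $u=v$ with $n$ nodes over a
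finite signature $\Sigma$, and we ask for a solution that uses only letters of
$\Sigma$. We assume that $\Sigma$ has a constant, since otherwise there are no
ground terms. Let $k$ be the maximal arity in $\Sigma$, or $1$ if $\Sigma$ has only
constants, and take $\Delta\supseteq\Sigma$. As in~\cite{Jez13}, the number $k$
counts towards the size of the input. From now on solutions may use all of
$\Delta$; by part~(iii) below this does not change the answer.

\begin{lemma}\label{lem:morphisms}
Let $h$ be a homomorphism and $\sigma$ a substitution.
\begin{enumerate}[(i)]
\item If $S$ solves $E$, then $S^h\colon Z\mapsto h(S(Z))$ solves $h(E)$.
\item If $S$ solves $\sigma(E)$, then $Z\mapsto S(\sigma(Z))$ solves $E$.
\item If the input equation has a solution over $\Delta$, it has one over $\Sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
The identity $S^h(h(w))=h(S(w))$ holds for single symbols and hence for all terms
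$w$, which gives (i). Part (ii) is clear. For (iii) apply (i) to the following $h$.
It fixes $\Sigma$, sends the other constants to a constant $c\in\Sigma$ and the
other unary letters to $\Omega$, and sends each remaining letter to a pattern
$f(\Omega,\ldots,\Omega,c,\ldots,c)$, where $f\in\Sigma$ has arity $k$.
\end{proof}

\subsection{Normal systems}
A system is \emph{normal} if the root of every side is a letter and every context
variable occurs at most five times. To \emph{delete} a context variable $X$ means
to replace each $Xt$ by $t$.

We turn $u=v$ into a normal system $E_0$ as follows. First guess a set of context
variables and delete them. Then, for each remaining $X$, rename its occurrences to
$X_1,\ldots,X_r$ and add the equations
\[
X_ic=X_{i+1}c,\qquad X_id=X_{i+1}d\qquad(1\leq i<r),
\]
where $c\neq d$ are constants of $\Delta$; this is the folklore way to equate two
contexts. Finally put one and the same unary letter on top of every side. For the
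rest of the paper let
\[
m=|E_0|.
\]
Then $m\leq9n$, and $E_0$ has at most $m$ sides and at most $m$ occurrences of
variables.

\begin{lemma}\label{lem:normal}
If $E_0$ is satisfiable, then so is $u=v$. If $S$ solves $u=v$ and $S(u)$ has $N$
nodes, then for some guess $E_0$ has a non-empty solution $S_0$ with
$|S_0(E_0)|\leq18N$.
\end{lemma}
\begin{proof}
A ground context $s$ is determined by $sc$ and $sd$, because its hole is the only
position where these terms differ. So a solution of $E_0$ gives all $X_i$ the same
value, and the first claim follows.

For the second, delete the $X$ with $S(X)=\Omega$, give each $X_i$ the value
$S(X)$, and keep the values of term variables. The original equation contributes
$2N$ non-root nodes. The values of all the $X_i$ are disjoint non-empty parts of
$S(u)$ and $S(v)$. Each of them appears in at most four added sides, followed by
one constant, so these sides contribute at most $16N$.
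\end{proof}

\section{Compression of non-crossing letters}\label{sec:noncrossing}
\subsection{Steps and their soundness}
The algorithm will move from one system to the next along the following relation,
where $B\geq k$ is a size bound.

\begin{definition}
Let $E$ and $E'$ be systems with at most $B$ nodes each. There is a \emph{step}
$E\to_BE'$ if there are a substitution $\sigma$, a homomorphism $h$ and a unary
letter $b$ such that
\[
\sigma(E)=h(E')
\]
and this common system has at most $B$ nodes not labelled $b$.
\end{definition}

The relation is preserved when the symbols of $E$, or those of $E'$, are renamed
bijectively. So we may store each system, and the data guessed below, with
$\Ocomp(\log B)$ bits per symbol.

\begin{lemma}\label{lem:step}
If $E\to_BE'$ and $E'$ is satisfiable, then $E$ is satisfiable. The relation
$\to_B$ can be verified nondeterministically with $\Ocomp(B\log B)$ bits.
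\end{lemma}
\begin{proof}
The first claim follows from Lemma~\ref{lem:morphisms}(i) and (ii).

For the second, guess $b$. Then guess the $\sigma$-images of the variables of $E$
and the $h$-images of the letters of $E'$, with all nodes labelled $b$ erased.
Every remaining node other than a hole shows up in the common system, and the holes
correspond to edges of $E$ or $E'$, so these images have $\Ocomp(B)$ nodes in
total. Directly above each of their nodes, roots and holes included, insert a chain
$b^z$ with its own unknown $z\in\{0,1,2,\ldots\}$. Plug the images into $E$ and
$E'$, and reject if either result has more than $B$ nodes not labelled $b$.
Otherwise each result contains at most $2B$ symbolic chains.

For given values of the unknowns, the two results are equal exactly when they agree
after erasing $b$ and the maximal $b$-chains above corresponding nodes have equal
lengths. We check the first condition directly. The second is a list of at most $B$
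equations
\[
(\text{sum of unknowns})-(\text{sum of unknowns})=\beta,
\]
with at most $4B$ summands altogether and with integers $|\beta|\leq B$.

To solve them, repeat the following until all right-hand sides are $0$. Guess the
last bit $\varepsilon_z$ of each unknown $z$, replace $z$ by $2z+\varepsilon_z$ and
move the constants to the right. Reject if some right-hand side is odd, and
otherwise divide all equations by $2$. The left-hand sides are the same after each
round, and the bound $|\beta|\leq4B$ is preserved, so $\Ocomp(B\log B)$ bits
suffice. If all right-hand sides become $0$, then zero solves the current
equations, so the original ones are solvable. Conversely, if we guess the bits of a
solution, this happens at the latest when these bits run out.
\end{proof}

\subsection{Non-crossing letters}
\begin{definition}
Let $S$ be a non-empty solution of $E$ and $a$ a light letter. We say that $a$
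\emph{hits} a context variable $X$ if $E$ has a subterm $Xt$ such that $S(t)$ has
root $a$. The letter $a$ is \emph{non-crossing} if it hits no context variable and
no variable $Z$ of $E$ has a value $S(Z)$ with root $a$.
\end{definition}

\begin{lemma}\label{lem:noncrossing}
If $a$ is non-crossing, then $E/a$ is defined, and $S'\colon Z\mapsto S(Z)/a$ is a
non-empty solution of it with $S'(E/a)=S(E)/a$.
\end{lemma}
\begin{proof}
Since $a$ hits no variable, no child of a variable is labelled $a$, so $E/a$ is
defined. For a side $w$, the term $S(w)$ is glued together from the letters of $w$
and copies of the values $S(Z)$. No edge entering or leaving such a copy has its
lower end labelled $a$, so all these edges are cut. The clusters of $S(w)$ are
therefore exactly the clusters of letters in $w$ and in the copies. This means that
$S'(w/a)=S(w)/a$. Hence $S(u)=S(v)$ implies $S'(u/a)=S'(v/a)$. Absorption never
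turns a non-empty context into $\Omega$.
\end{proof}

\section{Uncrossing}\label{sec:uncrossing}
Let $E$ be a normal system, $S$ a non-empty solution and $a$ any light letter.
Define
\[
\cost(a)=k\cdot(\text{number of occurrences in $E$ of context variables hit by $a$}).
\]
We make $a$ non-crossing by changing $E$ and $S$ in two stages. After each stage we
delete the context variables whose value has become $\Omega$. The word `hit' always
refers to the original $E$ and $S$.

\begin{description}
\item[Popping up] Consider each variable $Z$ whose value has root $a$. If $a$ is a
constant, replace $Z$ by $a$. If $a$ is unary, write the value as $a^\ell s$, where
the root of $s$ is not $a$; replace $Z$ by $a^\ell Z$ and give $Z$ the value $s$.

\item[Popping down] Consider each remaining context variable $X$ hit by $a$. Write
its current value as
\[
sP(t_1,\ldots,t_{i-1},\Omega,t_{i+1},\ldots,t_q),
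\]
where $P$ is the cluster that contains the father of the hole. Take fresh term
variables $x_j$ for $j\neq i$, and replace every $Xt$ by
\[
XP(x_1,\ldots,x_{i-1},t,x_{i+1},\ldots,x_q).
\]
Give $X$ the value $s$ and each $x_j$ the value $t_j$.
\end{description}
Together these replacements and deletions form a substitution $\sigma$.

For example, let $a$ be unary and consider $g(Xac)=g(f(d,ay))$ with
$S(X)=f(d,a^2\Omega)$ and $S(y)=a^2c$. Here $y$ pops up $a^2$, while $X$ pops down
$f(x,a^2\Omega)$ and is deleted. We get $g(f(x,a^3c))=g(f(d,a^3y))$, and absorbing
$a$ gives an equation of the form $g'(f'(x,c'))=g'(f'(d',y))$.

\begin{lemma}\label{lem:uncrossing}
The system $E'=\sigma(E)/a$ is defined and normal, and $\sigma(E)=h(E')$ for a
homomorphism $h$. Moreover, $E'$ has a non-empty solution $S'$, and
\begin{align}
|S'(E')|&=|S(E)|-\#_a(S(E)),\label{eq:solution}\\
|E'|&\leq|E|-\#_a(E)+\cost(a).\label{eq:system}
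\end{align}
If $a$ is a constant, then also $|\sigma(E)|\leq|E|+\cost(a)$.
\end{lemma}
\begin{proof}
The new values form a non-empty solution $\hat S$ of $\sigma(E)$, and
$\hat S(\sigma(t))=S(t)$ for every subterm $t$ of $E$. We check that $a$ is
non-crossing for $\hat S$.

After popping up, no value has root $a$. Popping down preserves this, because a
non-empty $s$ keeps the old root and each $t_j$ hangs on a cut edge. By (A1) the
top node of $P$ is then not labelled $a$ either. So below a context variable that
was hit there now stands a letter other than $a$. For any other context variable
the values of its arguments are unchanged, and so do not have root $a$.

Now Lemma~\ref{lem:noncrossing} and~\eqref{eq:drop} give $S'$
and~\eqref{eq:solution}, and $h$ is given by $[P]\mapsto P$. The roots remain
letters and no occurrence of a context variable is created, so $E'$ is normal.

By~\eqref{eq:drop}, $|E'|$ counts the non-root nodes of $\sigma(E)$ not labelled
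$a$. Popping up creates no such node. Popping down creates at most $k$ of them at
each occurrence of a hit variable: the top node of $P$ and $q-1\leq k-1$ term
variables. This proves~\eqref{eq:system}. Finally, let $a$ be a constant. Then
popping up only relabels leaves, and at each occurrence of a hit variable popping
down adds one inner node and at most $k-1$ leaves.
\end{proof}

\section{Main algorithm}\label{sec:main}
The algorithm looks for a sequence of steps that ends in a trivial system.
Absorption enters only in the proof that such a sequence exists.

\begin{algorithm}[H]
\caption{\algmain: satisfiability of a context equation $u=v$}
\begin{algorithmic}[1]
\State construct $E_0$ as in Section~\ref{sec:cu}
\State $E\gets E_0$, \ $m\gets|E_0|$, \ $B\gets17km$
\While{some equation of $E$ has two different sides}
  \State guess a system $E'$ with at most $B$ nodes
  \State verify that $E\to_BE'$, rejecting on failure \Comment{Lemma~\ref{lem:step}}
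  \State $E\gets E'$
\EndWhile
\State accept
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
For an equation with $n$ nodes over a signature of maximal arity $k$, the algorithm
\algmain{} stores systems of size $\Ocomp(nk)$ and uses $\Ocomp(nk\log(nk))$ bits.
\begin{itemize}
\item If the equation is not satisfiable, then no run accepts.
\item If it has a solution $S$ such that $S(u)$ has $N$ nodes, then some run
accepts within $\Ocomp(\log(2N))$ phases, where a phase is a block of $nk$
consecutive steps.
\end{itemize}
\end{theorem}

\begin{corollary}
Context unification is in \PSPACE.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:main} puts it in nondeterministic polynomial space, which equals
\PSPACE{} by Savitch's theorem~\cite{Savitch}.
\end{proof}

\subsection{Analysis}
Call a system \emph{derived} if it is obtained from $E_0$ by repeatedly passing
from $E$ to $E'$ as in Lemma~\ref{lem:uncrossing}, each time with an arbitrary
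non-empty solution and an arbitrary light letter. A derived system is normal, has
at most $m$ sides, and has at most $m$ occurrences of context variables.

\subsubsection{Space consumption}
We first bound the number of variables. This bound holds whichever letters are
absorbed.

\begin{lemma}\label{lem:variables}
A derived system has at most $2km$ occurrences of variables.
\end{lemma}
\begin{proof}
An occurrence of a context variable \emph{owns} the leaves $x_j$ created by popping
down at that occurrence, for as long as they stay in the system. Popping down acts
on all occurrences of $X$ alike, and all occurrences of a term variable disappear
together. Hence all occurrences of $X$ own the same number of leaves. We prove by
induction:
\begin{quote}
$(*)$ If an occurrence of $X$ owns any leaves, then its child is a letter, and the
owned leaves lie in pairwise different arguments of this child.
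\end{quote}
In $E_0$ nothing is owned. Consider the passage from $E$ to $E'$ for a letter $a$.

If $a$ does not hit $X$, then $X$ gains no leaves, and the child in $(*)$ is not
labelled $a$. So $(*)$ holds in $\sigma(E)$ with the same child.

If $a$ hits $X$, take an occurrence $Xt$ such that $S(t)$ has root $a$. If it owns
any leaves, then its child is a letter, which must be $a$. Since $\ar(a)\leq1$, it
owns at most one leaf. So \emph{every} occurrence $Xt$ owns at most one leaf, and
this leaf lies in $t$. After popping down we have $XP(x_1,\ldots,t,\ldots,x_q)$. By
(A2) the owned leaves, old and new, lie in different arguments of the top node of
$P$, and this node is not labelled $a$.

In both cases the child is the top node of a cluster of $\sigma(E)$. Leaves in
different arguments of this node lie in different arguments of its cluster, so
$(*)$ holds in $E'$.

Thus an occurrence never owns more than $k$ leaves. The count after popping down
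is also valid if $X$ is deleted at that moment, and a deleted occurrence creates no
further leaves. Each of the at most $m$ occurrences of variables in $E_0$ therefore
accounts for at most $k+1\leq2k$ occurrences.
\end{proof}

Let $E$ be a derived system with a non-empty solution. Every pair $(a,X)$ such that
$a$ hits $X$ is witnessed by an occurrence of $X$, and this occurrence determines
the pair. So there are at most $m$ such pairs, and each contributes at most $5k$ to
the total cost. Together with the definition of cost, this gives
\begin{equation}\label{eq:cost}
\sum_{a\text{ light}}\cost(a)\leq5km
\qquad\text{and}\qquad
\cost(a)\leq km\ \text{ for each light }a.
\end{equation}

\begin{lemma}\label{lem:shrink}
Let $E$ be a derived system with a non-empty solution. If $|E|>14km$, then
$\#_a(E)>\cost(a)$ for some light letter $a$.
\end{lemma}
\begin{proof}
By~\eqref{eq:half}, Lemma~\ref{lem:variables} and~\eqref{eq:cost},
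\[
\sum_{a\text{ light}}\#_a(E)\;\geq\;\frac{|E|}{2}-2km\;>\;5km\;\geq\;
\sum_{a\text{ light}}\cost(a).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, except for the number of phases]
Since $B=\Ocomp(nk)$, the space bounds follow from Lemma~\ref{lem:step}. If a run
accepts, then its last system is satisfiable. By Lemmas~\ref{lem:step},
\ref{lem:normal} and~\ref{lem:morphisms}(iii), the input then has a solution over
$\Sigma$.

Conversely, suppose that the input is satisfiable, and start with the system $E_0$
and the solution $S_0$ of Lemma~\ref{lem:normal}. While the current pair $(E,S)$ has
$|S(E)|>0$, apply Lemma~\ref{lem:uncrossing} with the following letter.
\begin{description}
\item[Large case] If $|E|>14km$, take the letter $a$ from Lemma~\ref{lem:shrink}.
By~\eqref{eq:system}, $|E'|<|E|$.
\item[Small case] If $|E|\leq14km$, take any light $a$ with $\#_a(S(E))>0$, for
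instance the label of a non-root leaf. By~\eqref{eq:system} and~\eqref{eq:cost},
$|E'|\leq15km$.
\end{description}
So $|E|\leq15km$ throughout, and there are at most $m$ roots. If $a$ is unary, then
$\sigma(E)=h(E')$ has at most $|E'|+m\leq B$ nodes not labelled $a$. If $a$ is a
constant, then it has at most $|E|+km+m\leq B$ nodes altogether, and any unary
letter can serve as $b$. Either way $E\to_BE'$.

In both cases $\#_a(S(E))>0$, so $|S(E)|$ strictly decreases
by~\eqref{eq:solution}. When it reaches $0$, every equation has the form $c=c$ for
a constant $c$. A run that follows this sequence of systems accepts.
\end{proof}

\subsubsection{Number of phases}
Membership in \PSPACE{} is now established. To bound the number of phases we use
the freedom left in the small case.

\begin{lemma}\label{lem:phases}
The choices in the small case can be made so that the sequence above has
$\Ocomp(km\log(2N))$ steps.
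\end{lemma}
\begin{proof}
In the small case put $M=|S(E)|$. First change $S$ by identifying, for each arity,
all letters that do not occur in $E$. By Lemma~\ref{lem:morphisms}(i) this is still
a non-empty solution, and $M$ is unchanged. Now $S(E)$ contains at most
$|E|+m+2\leq17km$ different light letters. Summing over them, \eqref{eq:half}
and~\eqref{eq:cost} give
\[
\sum_a\#_a(S(E))\geq\frac M2,\qquad\sum_a(\cost(a)+1)\leq22km.
\]
So we can choose $a$ with $\#_a(S(E))\geq M(\cost(a)+1)/(44km)$.
By~\eqref{eq:solution}, this step multiplies $M$ by at most
$\exp\bigl(-(\cost(a)+1)/(44km)\bigr)$.

Let $T$ be the sum of $\cost(a)+1$ over all steps of the small case. Initially
$M\leq18N$, it never grows, and it is at least $1$ before the last step. Hence
$T\leq44km\ln(18N)+km+1$. A step of the large case decreases $|E|$, and a step of
the small case increases it by at most $\cost(a)$. As $|E_0|=m$, there are at most
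$m+T$ steps in all.
\end{proof}

Since $m\leq9n$, this completes the proof of Theorem~\ref{thm:main}. Along this run
all chains have length $\Ocomp(N)$, so each verification takes $\Ocomp(\log(2N))$
rounds, and the whole run takes time polynomial in $n$, $k$ and $\log N$.

\end{document}
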